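\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\tv}{{\mathrm{tv}}}

\begin{document}

\title[Cutoff on Ramanujan complexes via folded galleries]{Cutoff on Ramanujan complexes\\ via folded galleries}
\author{Claude}
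\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubetzky, Lubotzky and Parzanchevski proved that a $k$-regular, equivariant, collision-free walk on $n$ cells of a Ramanujan complex has cutoff at time $\log_k n$. We give a short proof of their theorem in its full generality. Seen from a distant chamber, each panel of the Bruhat--Tits building splits into a star and a clique, and a minimal gallery uses only boundedly many clique edges. This bounds the norms of the Iwahori--Hecke operators, and the bound passes to Ramanujan quotients by the definition of temperedness. The proof needs no estimates of matrix coefficients, no principal series, no structure theory of Hecke algebras, and no analysis of the eigenvalues of the walk.
\end{abstract}

\maketitle

\section{Introduction}

On a $(k+1)$-regular Ramanujan graph with $n$ vertices, the nonbacktracking random walk mixes abruptly at time $\log_k n$, which is as early as its degree allows. This result of Lubetzky and Peres~\cite{LP} was extended to higher dimensions by Lubetzky, Lubotzky and Parzanchevski~\cite{LLP}. Here we derive their theorem from an elementary property of galleries in an affine building.

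Let $G=\mathbf G(F)$, where $\mathbf G$ is a simple algebraic group of rank $d\geq1$ over a non-Archimedean local field $F$. Write $\cB$ for the Bruhat--Tits building of $G$, and $\cB(d)$ for its set of chambers. Fix $\sigma_0\in\cB(d)$, with pointwise stabilizer $\cI\leq G$. For a torsion-free cocompact lattice $\Gamma\leq G$, the quotient $X=\Gamma\backslash\cB$ is called a \emph{Ramanujan complex} if
\begin{equation}\label{eq:ram}
\begin{tabular}{l}
all infinite-dimensional irreducible subrepresentations of $L^2(\Gamma\backslash G)$\\
that have a nonzero $\cI$-fixed vector are tempered,
\end{tabular}
\end{equation}
that is, weakly contained in $L^2(G)$.

Let $\fC$ be a $G$-invariant set of cells of $\cB$. We allow these cells to be ordered, as they are for the geodesic flows of~\cite{LLP}. A \emph{$k$-regular branching operator} $T$, for $k\geq2$, assigns to each $x\in\fC$ a set $T(x)\subset\fC$ of size $k$, so that each cell lies in exactly $k$ of these sets. It is \emph{$G$-equivariant} if $T(gx)=gT(x)$ for all $g\in G$, and \emph{collision-free} if at most one sequence of $T$-steps leads from any given cell to any given cell. When $T$ is equivariant, the walk that moves from $x$ to a uniform element of $T(x)$ descends to a Markov chain on $\fX=\Gamma\backslash\fC$. Its transition matrix $P$ preserves the uniform distribution $\pi$.

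To remove periodicity, fix $M\geq1$ and let $Y_t$ be this chain, altered so that its first move consists of a uniform number of steps in $\{1,\ldots,M\}$. Put
\[
D_\tv(t)=\max_{x\in\fX}\,\max_{E\subset\fX}\bigl|\P_x(Y_t\in E)-\pi(E)\bigr|\,,\qquad
\tmix(\delta)=\min\{t: D_\tv(t)\leq\delta\}\,,
\]
and let $\rho(x,y)$ be the least number of $T$-steps leading from $x$ to $y$ in $\fX$.

\begin{maintheorem}[{\cite[Theorem~1]{LLP}}]\label{thm:cutoff}
There are constants $c_G$ and $M=M_G$, depending only on $G$, with the following property. Let $T$ be a $G$-equivariant, collision-free, $k$-regular branching operator on $\fC$. Let $X=\Gamma\backslash\cB$ be a Ramanujan complex, set $\fX=\Gamma\backslash\fC$ and $n=|\fX|$, and assume that $\rho(x,y)<\infty$ for all $x,y\in\fX$.
\begin{enumerate}[(i)]
\item For every fixed $0<\delta<1$ and all large enough $n$,
\[ \left|\tmix(\delta)-\log_k n\right|\leq c_G\log_k\log n\,. \]
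Thus $Y_t$ has total-variation cutoff at time $\log_k n$.
\item For every $x\in\fX$,
\[ \#\left\{y\in\fX:\left|\rho(x,y)-\log_k n\right|>c_G\log_k\log n\right\}=o(n)\,. \]
\end{enumerate}
\end{maintheorem}

Throughout, $G$ and $k$ are fixed and $n\to\infty$. All implied constants and rates of convergence depend only on $G$ and $k$.

The proof in~\cite{LLP} is spectral. It locates the nontrivial eigenvalues of $T$ by means of the Cowling--Haagerup--Howe theorem~\cite{CHH} and the integrability of the Harish-Chandra function, and locates the trivial ones by a separate argument in the affine Weyl group. Since $T$ is not normal, it then uses Casselman's embedding theorem~\cite{Casselman} to split $T$ into blocks of bounded size, and estimates the powers of these blocks (see also~\cite{Parzanchevski}).

One can instead bound operator norms. Kamber~\cite{Kamber} did so to study distances in $X$, and Dalal, Evra and Parzanchevski~\cite{DEP} proved cutoff for a wider class of operators from a bound on Hecke operators in terms of the rate of decay of a representation. We follow this strategy. Its difficulty lies in the norm bound, and our contribution is a direct proof of that bound, which makes the entire argument short and self-contained.

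To state the bound, let $(\cW,S)$ be the affine Coxeter system of $\cB$, with length function $\ell$, and let $W_G$ be the finite Weyl group. For $w\in\cW$, let $A_w$ be the operator that sums a function on $\cB(d)$ over the chambers at Weyl distance $w$ from a given one, and let $q_w$ be the number of these chambers. Set
\[ N=|W_G|-1\,,\qquad Q=\max_{s\in S}\sqrt{q_s}\,. \]

\begin{maintheorem}\label{thm:norm}
For every $w\in\cW$, the norm of $A_w$ on $L^2(\cB(d))$ satisfies
\[ \|A_w\|\leq\bigl(1+Q\,\ell(w)\bigr)^N\sqrt{q_w}\,. \]
\end{maintheorem}

Estimates of this form are known. Opdam~\cite[\S6.2]{Opdam} obtained one from the spectral decomposition of the affine Hecke algebra, and Kamber~\cite{Kamber} obtained one by combining retractions from infinity with the Bernstein presentation. In our proof, a retraction splits the complete graph on the $q+1$ chambers around a panel into a star, of norm $\sqrt q$, and a clique, of norm $q-1$. The clique edges are those which the retraction folds. Each fold of a minimal gallery moves a certain vector strictly upward within a $W_G$-orbit, so there are at most $N$ folds, and the theorem follows by expanding a product.

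The ingredients of this argument have a history. Sorting geodesics by the way they fold goes back to Haagerup~\cite{Haagerup} for trees, and was used for buildings of type $\widetilde A_2$ in~\cite{RRS,BN}. The bound on the number of folds is a familiar feature of positively folded galleries~\cite{GL,PRS}, and is the geometric counterpart of Lusztig's boundedness theorem~\cite[Theorem~7.2]{Lusztig}. Treating the types of cells as a small Markov chain of their own, as we do in \S\ref{sec:walks}, follows Chapman and Parzanchevski~\cite{CP}. No result from these works is assumed below. We use only the textbook facts on buildings and unitary representations that are listed at the start of \S\ref{sec:building} and \S\ref{sec:quotients}.

Theorem~\ref{thm:norm} is proved in \S\ref{sec:building} and transferred to Ramanujan complexes in \S\ref{sec:quotients}. Theorem~\ref{thm:cutoff} is deduced in \S\ref{sec:walks}, with $c_G=2(N+d)+1$.

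\section{Norms of Hecke operators on affine buildings}\label{sec:building}

We recall three standard facts (see, e.g.,~\cite{AB}). Fix an apartment $\fA$ containing $\sigma_0$, and identify it with the Euclidean space $\R^d$.

\begin{enumerate}[(B1)]
\item The group $\cW$ is generated by the set $S$ of reflections in the walls of $\sigma_0$. It acts simply transitively on the chambers of $\fA$, and its linear parts form the finite group $W_G$. The chambers $x\sigma_0$ and $xs\sigma_0$ share a panel of type $s$, and $xsx^{-1}$ is the reflection in the wall between them. If the word $s_1\cdots s_\ell$ is reduced, then the gallery $(s_1\cdots s_i\sigma_0)_{i=0}^\ell$ crosses no wall twice.

\item A panel of type $s$ in $\cB$ lies in $q_s+1\geq3$ chambers, any two of which are called $s$-adjacent. A gallery of type $(s_1,\ldots,s_\ell)$ is a sequence $c_0,\ldots,c_\ell$ in which $c_{i-1}\neq c_i$ are $s_i$-adjacent. If $w=s_1\cdots s_\ell$ is reduced, then $c'$ is at Weyl distance $w$ from $c$ iff such a gallery leads from $c$ to $c'$, and in that case it is unique. Hence
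\begin{equation}\label{eq:product}
A_w=A_{s_1}\cdots A_{s_\ell}\,,\qquad q_w=q_{s_1}\cdots q_{s_\ell}\geq 2^{\ell(w)}\,.
\end{equation}

\item For each chamber $o$ of $\fA$, the retraction $\theta:\cB\to\fA$ centered at $o$ is a type-preserving simplicial map that fixes $\fA$; in particular, it does not increase gallery distances. Given a panel $e$ of $\cB$, consider the two chambers of $\fA$ containing $\theta(e)$. Exactly one of the chambers containing $e$ is mapped to the one on the same side as $o$ of the wall through $\theta(e)$. The rest are mapped to the one on the opposite side.
\end{enumerate}

The walls of $\fA$ have finitely many directions, so we can fix $\eta\in\R^d$ that is parallel to none of them. Each wall $H$ then has a unit normal $\nu_H$ with $\langle\nu_H,\eta\rangle>0$. We say that the side into which $\nu_H$ points is \emph{above} $H$, and that the other side is \emph{below} it. A \emph{fold} of a gallery $c_0,\ldots,c_\ell$ in $\cB$ is an index $i$ with $\theta(c_{i-1})=\theta(c_i)$.

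When $\cB$ is a tree, the next proposition says that a nonbacktracking path turns away from a fixed end at most once.

\begin{proposition}\label{prop:folds}
Let $c_0,\ldots,c_\ell$ be a gallery of type $(s_1,\ldots,s_\ell)$, where $w=s_1\cdots s_\ell$ is reduced. If $o$ lies below every wall of each of the chambers $\theta(c_i)$, then the gallery has at most $N$ folds.
\end{proposition}

\begin{proof}
Write $\theta(c_i)=x_i\sigma_0$ with $x_i\in\cW$, and put $w_i=s_1\cdots s_i$ and $u_i=x_iw_i^{-1}$. Fix an interior point $p$ of $\sigma_0$, and consider the vectors
\[ v_i=u_i(wp)-u_i(p)\qquad(0\leq i\leq\ell)\,. \]
They all lie in the $W_G$-orbit of $wp-p$, so $\langle v_i,\eta\rangle$ takes at most $N+1$ values. It therefore suffices to show that this quantity increases strictly at each fold and is unchanged at every other step.

If $i$ is not a fold, then $x_i=x_{i-1}s_i$. Hence $u_i=u_{i-1}$ and $v_i=v_{i-1}$.

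If $i$ is a fold, then $x_i=x_{i-1}=:x$. Let $H$ be the wall between $x\sigma_0$ and $xs_i\sigma_0$. Since $u_i=(xs_ix^{-1})u_{i-1}$, we have
\begin{equation}\label{eq:reflect}
v_i=v_{i-1}-2\langle v_{i-1},\nu_H\rangle\,\nu_H\,.
\end{equation}
Two distinct chambers on one panel are mapped to $x\sigma_0$, so by (B3) the wall $H$ separates $x\sigma_0$ from $o$. Thus $x\sigma_0$ is above $H$. Now, the gallery $(u_{i-1}w_j\sigma_0)_{j=0}^\ell$ passes from $x\sigma_0$ to $xs_i\sigma_0$ at step $i$, and by (B1) this is its only crossing of $H$. So it starts above $H$ and ends below it, which gives $\langle v_{i-1},\nu_H\rangle<0$. As $\langle\nu_H,\eta\rangle>0$, it follows from~\eqref{eq:reflect} that $\langle v_i,\eta\rangle>\langle v_{i-1},\eta\rangle$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:norm}}}]
Let $w=s_1\cdots s_\ell$ be reduced. It is enough to bound $\|A_w\phi\|$ for a finitely supported function $\phi$ on $\cB(d)$. The galleries of length $\ell$ ending in the support of $\phi$ stay within some gallery distance $R$ of $\sigma_0$. By (B3), so do their images under $\theta$, whatever the center $o$. Choose $o$ below the finitely many walls of the chambers of $\fA$ within distance $R$ of $\sigma_0$; a chamber containing $-\lambda\eta$ for large $\lambda$ will do. Proposition~\ref{prop:folds} then applies to all of these galleries that have type $(s_1,\ldots,s_\ell)$.

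Write $A_s=B_s+F_s$, where $F_s$ is the adjacency matrix of the $s$-adjacent pairs with the same image under $\theta$, and $B_s$ is that of the remaining $s$-adjacent pairs. Both are block diagonal, with one block for each panel of type $s$. By (B3), each block of $B_s$ is a star with $q_s$ leaves, and the corresponding block of $F_s$ is the clique on these leaves. Therefore
\[ \|B_s\|=\sqrt{q_s}\,,\qquad \|F_s\|=q_s-1\leq Q\sqrt{q_s}\,. \]
Expanding~\eqref{eq:product} gives $A_w=\sum_{J\subset\{1,\ldots,\ell\}}\Pi_J$, where $\Pi_J$ is the product whose $i$-th factor is $F_{s_i}$ for $i\in J$ and $B_{s_i}$ otherwise. In particular, $\|\Pi_J\|\leq Q^{|J|}\sqrt{q_w}$. The entry $\Pi_J(c,c')$ counts the galleries of type $(s_1,\ldots,s_\ell)$ from $c$ to $c'$ whose set of folds is $J$, so $\Pi_J\phi=0$ whenever $|J|>N$. Consequently,
\[ \|A_w\phi\|\leq\sum_{j=0}^N\binom{\ell}{j}Q^j\sqrt{q_w}\,\|\phi\|\leq(1+Q\ell)^N\sqrt{q_w}\,\|\phi\|\,.\qedhere \]
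\end{proof}

\section{Hecke operators on Ramanujan complexes}\label{sec:quotients}

We need two facts from Bruhat--Tits theory~\cite{BT,Tits}, and two on unitary representations.

\begin{enumerate}[(G1)]
\item Stabilizers of cells in $G$ are compact and open, so $\Gamma$ acts freely on cells. The subgroup $G_0$ of type-preserving elements is normal and of finite index. It is transitive on $\cB(d)$, and $\cI$ is the stabilizer of $\sigma_0$ in it. For $g\in G_0$, the chambers at Weyl distance $w$ from $g\sigma_0$ are the $gh\sigma_0$ with $h\in\cI w\cI$.

\item The root subgroups of $G$ generate a subgroup $G^+\leq G_0$ that is transitive on $\cB(d)$, so $G_0=G^+\cI$. Each element of a root subgroup has a sequence of conjugates tending to the identity.

\item As $\Gamma$ is cocompact, $L^2(\Gamma\backslash G)$ is a Hilbert direct sum of irreducible representations~\cite[Theorem~9.2.2]{DE}.

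\item A unitary representation $V$ is weakly contained in $L^2(G)$ iff, for every $\psi\in L^1(G)$, the norm of $\psi$ acting on $V$ is at most its norm on $L^2(G)$~\cite[Theorem~F.4.4]{BHV}.
\end{enumerate}

Put $\Gamma_0=\Gamma\cap G_0$ and $\fZ=\Gamma_0\backslash\cB(d)$. We view functions on the finite set $\fZ$ as $\Gamma_0$-invariant functions on $\cB(d)$, so that $A_w$ acts on them, and we equip $\fZ$ with counting measure.

\begin{proposition}\label{prop:transfer}
If $X$ is Ramanujan and $\phi:\fZ\to\C$ has sum zero, then for every $w\in\cW$,
\[ \|A_w\phi\|_{L^2(\fZ)}\leq\bigl(1+Q\,\ell(w)\bigr)^N\sqrt{q_w}\;\|\phi\|_{L^2(\fZ)}\,. \]
\end{proposition}

\begin{proof}
Normalize Haar measure so that $\cI$ has measure $1$. Define $\Phi\in L^2(\Gamma\backslash G)$ by $\Phi(\Gamma g)=\phi(g\sigma_0)$ for $g\in G_0$, and $\Phi=0$ outside $\Gamma\backslash\Gamma G_0$. This function is $\cI$-fixed. Since $\Gamma$ acts freely on chambers, $\phi\mapsto\Phi$ is an isometry, and by (G1) it turns $A_w$ into the operator
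\[ (H_w\Phi)(x)=\int_{\cI w\cI}\Phi(xh)\,dh\,. \]
On $L^2(G)$, the operator $H_w$ vanishes on the orthogonal complement of the $\cI$-fixed vectors. These vectors form $[G:G_0]$ copies of $L^2(\cB(d))$, on each of which $H_w$ acts as $A_w$. So the norm of $H_w$ on $L^2(G)$ is the norm $\|A_w\|$ bounded in Theorem~\ref{thm:norm}. By (G3) and (G4), it remains to show that an irreducible summand $V$ of $L^2(\Gamma\backslash G)$ is tempered whenever the projection $\Phi_V$ of $\Phi$ onto it is nonzero.

The vector $\Phi_V$ is $\cI$-fixed, so if $V$ is infinite-dimensional then this is~\eqref{eq:ram}. Suppose that $V$ is finite-dimensional. The norm of $g-1$ on $V$ is then a continuous, conjugation-invariant function of $g$, so by (G2) the root subgroups act trivially on $V$. Hence $\Phi_V$ is fixed by $G^+\cI=G_0$, and is constant on $\Gamma\backslash\Gamma G_0$. Since $\phi$ has sum zero, $\|\Phi_V\|^2=\langle\Phi,\Phi_V\rangle=0$.
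\end{proof}

\section{Mixing of collision-free walks}\label{sec:walks}

Assume now the hypotheses of Theorem~\ref{thm:cutoff}, and view functions on $\fX$ as $\Gamma$-invariant functions on $\fC$. Let $\Sigma$ be the set of faces of $\sigma_0$ that belong to $\fC$, so that $\fC=\coprod_{\tau\in\Sigma}G_0\tau$. Even for ordered cells, $|\Sigma|\leq b:=(d+2)!$. For $\tau\in\Sigma$ and a chamber $c$, let $c_\tau$ be the unique face of $c$ in $G_0\tau$. Each cell of $G_0\tau$ equals $c_\tau$ for the same number $m_\tau=O(1)$ of chambers $c$.

Call the image of $G_0\tau$ in $\fX$ the \emph{class} of $\tau$. As $G_0$ is normal, the classes are the images of the orbits of the group $\Gamma G_0$ on $\fC$, and they partition $\fX$ into at most $b$ parts. Let $\Gamma_\tau$ be the stabilizer in $\Gamma$ of the set $G_0\tau$. Because $\Gamma$ acts freely on cells, the natural maps
\begin{equation}\label{eq:fibers}
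\fZ\;\longrightarrow\;\Gamma_0\backslash G_0\tau\;\longrightarrow\;\Gamma_\tau\backslash G_0\tau=\text{the class of }\tau
\end{equation}
are exactly $m_\tau$-to-one and $[\Gamma_\tau:\Gamma_0]$-to-one, respectively. Since $[\Gamma_\tau:\Gamma_0]\leq[G:G_0]$, this shows in particular that $|\fZ|=O(n)$.

\begin{proposition}\label{prop:mixing}
If $f:\fX\to[-1,1]$ has sum zero on every class, then for all $x\in\fX$ and $t\geq1$,
\[ |P^tf(x)|=O\Bigl(t^{N+d}\sqrt{n/k^t}\Bigr)\,. \]
\end{proposition}

\begin{proof}
For $\tau\in\Sigma$, define $f_\tau$ on $\fZ$ by $f_\tau(c)=f(c_\tau)$. By~\eqref{eq:fibers}, it has sum zero and norm $O(\sqrt n)$.

Lift $x$ to a cell $\tilde x\in\fC$, and choose a chamber $c$ containing $\tilde x$. The stabilizer of $c$ in $G_0$ fixes $\tilde x$, and hence preserves the set $T^t(\tilde x)$ of cells reached from $\tilde x$ in exactly $t$ steps. By (G1), whether a chamber $c'$ satisfies $c'_\tau\in T^t(\tilde x)$ therefore depends only on its Weyl distance from $c$. Let $\cW_\tau$ be the set of distances for which it does. Counting these chambers gives $\sum_{w\in\cW_\tau}q_w\leq m_\tau k^t$. In view of~\eqref{eq:product}, every $w\in\cW_\tau$ thus has
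\[ q_w=O(k^t)\qquad\mbox{and}\qquad\ell(w)=O(t)\,. \]
The chambers $w\sigma_0$ with $w\in\cW_\tau$ are then non-overlapping congruent simplices in a ball of radius $O(t)$ in $\R^d$, so $|\cW_\tau|=O(t^d)$.

Since $T$ is collision-free, the $k^t$ paths of length $t$ from $\tilde x$ have distinct endpoints. Hence
\[ k^tP^tf(x)=\sum_{y\in T^t(\tilde x)}f(y)=\sum_{\tau\in\Sigma}\frac1{m_\tau}\sum_{w\in\cW_\tau}(A_wf_\tau)(c)\,. \]
There are $O(t^d)$ terms on the right, and by Proposition~\ref{prop:transfer} each of them satisfies
\[ |(A_wf_\tau)(c)|\leq\|A_wf_\tau\|_{L^2(\fZ)}=O\bigl(t^Nk^{t/2}\sqrt n\bigr)\,.\qedhere \]
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm:cutoff}}}]
Take $M=b!$ and $c_G=2(N+d)+1$, and set
\[ t_-=\log_kn-\log_k\log n\,,\qquad t_+=\lfloor\log_kn+c_G\log_k\log n\rfloor-M\,. \]

For any $x\in\fX$, the ball $\{y:\rho(x,y)\leq t_-+M\}$ has at most $2k^{t_-+M}=O(n/\log n)$ elements, and the walk started at $x$ has $Y_t$ in this ball for all $t\leq t_-$. Thus $D_\tv(t)\geq1-o(1)$ for all $t\leq t_-$.

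We next show that $D_\tv(t_+)=o(1)$. Given $E\subset\fX$, let $\bar f$ be the function obtained by averaging $\one_E$ over each class, and put $f=\one_E-\bar f$. Then
\begin{equation}\label{eq:split}
\P_x(Y_{t_+}\in E)=\frac1M\sum_{j=0}^{M-1}P^{t_++j}f(x)+\frac1M\sum_{j=0}^{M-1}P^{t_++j}\bar f(x)\,.
\end{equation}
By Proposition~\ref{prop:mixing}, the first average is $O\bigl((\log n)^{N+d-c_G/2}\bigr)=o(1)$.

As for the second, $T$ commutes with $\Gamma G_0$, so the class of the walk is itself a Markov chain. This chain is irreducible because $\rho<\infty$, and its stationary distribution is the image of $\pi$. It has at most $b$ states, so its period divides $M$. The average of its laws at $M$ consecutive times therefore converges to the stationary distribution. Moreover, its transition probabilities are multiples of $1/k$, so only finitely many such chains can occur, and the convergence is uniform. Since $t_+\to\infty$, the second average in~\eqref{eq:split} is $\sum_y\pi(y)\bar f(y)+o(1)=\pi(E)+o(1)$, uniformly in $x$ and $E$.

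It follows that $t_-<\tmix(\delta)\leq t_+$ for large $n$, which proves (i). For (ii), we have seen that only $o(n)$ cells $y$ have $\rho(x,y)\leq t_-$. The set of $y$ with $\rho(x,y)>t_++M$ cannot contain $Y_{t_+}$, so its size is at most $nD_\tv(t_+)=o(n)$.
\end{proof}

\begin{remark}
The exponent $N$ can be lowered to the number of reflections in $W_G$, which is the exponent in~\cite{Kamber}. In the proof of Proposition~\ref{prop:folds}, replace $wp$ by an interior point $p'$ of $w\sigma_0$ such that $p'-p$ is parallel to no wall. At a fold, \eqref{eq:reflect} reflects the Weyl chamber of $v_{i-1}$ in a hyperplane that separates it from the Weyl chamber of $\eta$. This strictly decreases the gallery distance between the two, and that distance is at most the number of reflections in $W_G$. For $G=\mathrm{PGL}_{d+1}(F)$, Theorem~\ref{thm:cutoff} thus holds with $c_G=d^2+3d+1$ for every $T$.
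\end{remark}

\end{document}
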